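\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,url}

\def\Spec{{\rm Spec}}
\def\Sym{{\rm Sym}}
\def\Tor{{\rm Tor}}
\def\tr{{\rm tr}}
\def\HH{{\rm HH}}
\def\hatHH{{\widehat{\rm HH}}}
\def\bfQ{{\bf Q}}
\def\bfC{{\bf C}}
\def\hatbfC{{\widehat{\bf C}}}
\def\gtm{{\mathfrak m}}
\def\gtp{{\mathfrak p}}
\def\gtq{{\mathfrak q}}
\def\calO{{\mathcal O}}
\def\calF{{\mathcal F}}
\def\hatA{{\widehat A}}
\def\hatB{{\widehat B}}
\def\hatL{{\widehat L}}
\def\hatM{{\widehat M}}
\def\hatOmega{{\widehat\Omega}}

\newtheorem{theorsect}{Theorem}[section]
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\begin{document}

\title[Flat approximation and quasi-excellence]{Flat approximation and quasi-excellence in characteristic zero}
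\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin's representability criterion holds over noetherian schemes with geometrically regular formal fibers. De Jong
asked whether a hypothesis of this kind is necessary, and related the question to a version of Artin approximation
in the flat topology. We solve both problems in characteristic zero: each of the two properties is equivalent to
regularity of the formal fibers. In particular, if the completion of a noetherian local $\bfQ$-algebra is a
filtered colimit of flat algebras of finite type, then it is a filtered colimit of smooth ones.
\end{abstract}

\keywords{Artin approximation, Artin's criterion, quasi-excellent, flat topology, Hochschild homology}

\maketitle

\section{Introduction}

Let $A$ be a noetherian local ring with completion $\hatA$. We say that $A$ has {\it flat approximation} if any
finite system of polynomial equations over $A$ which is solvable in $\hatA$ is also solvable in some faithfully flat
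$A$-algebra of finite type. An algebra over a noetherian ring will be called {\it ind-flat} (resp. {\it ind-smooth})
if it is a filtered colimit of flat (resp. smooth) algebras of finite type. For example, $A$ has flat approximation
whenever $\hatA$ is ind-flat over $A$.

By Popescu's theorem \cite{Pop}, a regular homomorphism of noetherian rings is ind-smooth. Hence, for a
quasi-excellent $A$, a system solvable in $\hatA$ is already solvable in the henselization of $A$. Rotthaus proved
the converse in \cite{Rot2}: a local ring with Artin's approximation property is excellent. Flat approximation looks
much weaker, since the cover may depend on the system and may be as singular, non-reduced and ramified as one likes.
It really is weaker in positive characteristic, where it holds for all discrete valuation rings, excellent or not.
Still, it is not automatic. Gabber showed in \cite{Gab} that the completion of a non-excellent ring need not be
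ind-flat, and a local domain over $\bfQ$ with non-reduced completion never has flat approximation (see lemma
\ref{redlem}). Without noetherian assumptions on the flat algebra, such pathologies occur even over regular
excellent rings, see \cite{Bh} and \cite{AF}.

The property arises naturally in moduli theory. Artin's criterion \cite{Art} for a functor to be an algebraic space
was extended to excellent bases by Conrad and de Jong in \cite{CdJ}, and to bases with quasi-excellent local rings
in \cite[Tag 07Y1]{St}. In \cite{dJ}, de Jong asked whether excellence is really needed, and whether one can produce
a counterexample starting from a non-excellent scheme. He also exhibited sheaves whose algebraicity amounts to flat
approximation. So the problem is to determine which local rings have flat approximation. Nilpotents in the formal
fibers cannot decide this, because there are non-excellent regular local $\bfQ$-algebras all of whose formal fibers
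are reduced, see \cite{Rot1}.

In this paper we give a complete answer in characteristic zero. We prove that every singularity of a formal fiber,
however mild, obstructs flat approximation. It follows that the hypothesis on the base in \cite[Tag 07Y1]{St} is
necessary as well as sufficient.

Our method needs residue characteristic zero, and we do not know how to describe the rings with flat approximation
in positive or mixed characteristic.

\subsection{Overview of the paper}

Here is our main result. The precise form of Artin's criterion is recalled in definition \ref{artindef}.

\begin{theorsect}\label{mainth}
For a noetherian scheme $X$ over $\bfQ$, the following are equivalent:

(i) all local rings of $X$ are quasi-excellent;

(ii) for any $x\in X$, any flat local homomorphism from $\calO_{X,x}$ to a complete noetherian local ring is
ind-flat;

(iii) if a morphism of finite type $Y\to X$ acquires a section after a faithfully flat base change $X'\to X$ with
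noetherian $X'$, then it acquires a section after a faithfully flat base change of finite type;

(iv) Artin's criterion holds over $X$.
\end{theorsect}

The implication (i)$\Rightarrow$(iv) is the known theorem quoted above. The implication (i)$\Rightarrow$(ii) is a
flat analog of Popescu's theorem, and we deduce it from that theorem in \S\ref{flatch} by a short argument. The
substance of the paper is theorem \ref{localth}, which says that a local $\bfQ$-algebra with flat approximation is
quasi-excellent.

Let us sketch its proof. One reduces to showing that for a domain $A$, the ring $B=\hatA$ is regular at any prime
$\gtp$ over the generic point. Flat approximation replaces finitely many elements of $B$ by commuting matrices over
the henselization $A^h$, which satisfy the same equations and are close to scalar matrices. We use Hochschild
homology to get back from matrices to scalars. If a class $\omega\in\HH_n(B)$ is killed by $\delta\in B$, then the
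trace of an approximation of $\omega$ is killed by the determinant of an approximation of $\delta$. This determinant
lies in $A^h$, so if it does not vanish at some generization of $\gtp$, then it is invertible at $\gtp$. The
normalized traces converge to $\omega$ in the completed Hochschild homology $\hatHH_n(B)$, which is a finite
$B$-module. Thus the image of a torsion class in $\hatHH_n(B)$ vanishes at $\gtp$. This part of the argument is
carried out in \S\ref{tracech}.

It remains to find, at a generic point of the singular locus of $B$, a torsion class whose image does not vanish.
This is the subject of \S\ref{classch}. Completed homology detects singularities easily, but only the classes coming
from $\HH_n(B)$ are described by finitely many equations. A torsion class of the completed theory has no reason to
lift to a torsion class, because the transversal singularity may have transcendental moduli. We construct classes
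which do lift. For complete intersections they come from the socle of local cohomology, and for the other rings they
come from the first exterior power of the cotangent complex which has homology in too high a degree. The appendix
contains the comparison between Hochschild and cotangent complexes in the form we use.

\subsection{Terminology and notation}
Rings are commutative, except for matrix rings. A noetherian local ring $A$ is quasi-excellent if and only if
$A\to\hatA$ is regular, see \cite[\S32]{Mat}, and the reader may take this as the definition. For a $\bfQ$-algebra
it simply means that the fibers of $A\to\hatA$ are regular schemes. An algebra $B$ over a noetherian ring $A$ is
ind-flat if and only if any homomorphism to $B$ from an $A$-algebra of finite type factors through a flat
$A$-algebra of finite type, see \cite[Tag 07C3]{St}.

An element of a module $M$ {\it vanishes at} a prime $\gtp$ if its image in $M_\gtp$ is zero. Complexes are graded
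homologically, and $M[1]_i=M_{i-1}$. Symmetric and exterior powers of complexes over a $\bfQ$-algebra are formed
with the usual sign rule, so that $\wedge^p(M[1])=\Sym^p(M)[p]$. They are direct summands of tensor powers, hence
they preserve quasi-isomorphisms between bounded below complexes of flat modules.

\section{Ind-flat algebras}\label{flatch}

This section is independent of the rest of the paper, and the characteristic in it is arbitrary.

\subsection{Quotients of regular algebras}

\begin{lem}\label{rigidlem}
Let $T\to T'$ be a local homomorphism of regular local rings containing a field, and let $G$ be a complex of finite
free $T$-modules. If $H_1(G\otimes_TT')=0$, then $H_1(G)=0$.
\end{lem}
\begin{proof}
We can complete both rings, so let $T=k[[t_1,\dots,t_n]]$. Call the given homomorphism $\phi$. Set
$T''=T'[[u_1,\dots,u_n]]$ and map $T$ to $T''$ by $\phi$ on $k$ and by $t_i\mapsto\phi(t_i)+u_i$. The images of the
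$t_i$'s are part of a regular system of parameters, so $T''$ is faithfully flat over $T$. Also,
$T''/(u_1,\dots,u_n)=T'$ as $T$-algebras. If $G'$ is a complex of finite free modules over a noetherian local ring
and $u$ is a regular element of the maximal ideal, then $H_1(G')/uH_1(G')$ embeds into $H_1(G'/uG')$. Using this and
Nakayama's lemma $n$ times, we get $H_1(G\otimes_TT'')=0$, and the lemma follows.
\end{proof}

\begin{prop}\label{quotprop}
Let $A\to S$ be a regular homomorphism of noetherian rings. Then any quotient $B$ of $S$ which is flat over $A$ is
ind-flat over $A$.
\end{prop}
\begin{proof}
By Popescu's theorem, $S$ is a filtered colimit of smooth $A$-algebras $S_\lambda$. Choose an exact sequence $S^b\to
S^r\to S\to B\to0$. Its first three terms descend to a compatible family of complexes $G_\lambda=(S_\lambda^b\to
S_\lambda^r\to S_\lambda)$ for large $\lambda$, and $B$ is the colimit of the algebras $D_\lambda=H_0(G_\lambda)$.
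It suffices to factor each $D_\lambda\to B$ through a flat algebra of finite type.

Take a prime of $B$, and let $\gtq$, $\gtq_\lambda$ and $\gtp$ be its preimages in $S$, $S_\lambda$ and $A$. The
local rings $T=(S_\lambda)_{\gtq_\lambda}\otimes_Ak(\gtp)$ and $T'=S_\gtq\otimes_Ak(\gtp)$ are regular, and
$H_1(G_\lambda\otimes T')=\Tor_1^A(B,k(\gtp))_\gtq=0$. So $H_1(G_\lambda\otimes T)=0$ by the lemma. The complex
$G_\lambda$ maps to a free resolution of $D_\lambda$ over $S_\lambda$ by a map which is bijective in degrees $0$ and
$1$. Hence $\Tor_1^A(D_\lambda,k(\gtp))_{\gtq_\lambda}$ is a quotient of $H_1(G_\lambda\otimes T)$, and it vanishes
too. By the local criterion of flatness, $D_\lambda$ is $A$-flat at $\gtq_\lambda$.

The non-flat locus of $D_\lambda$ is closed by \cite[11.1.1]{EGA}; let it be $V(h_1,\dots,h_l)$. We have shown that
the $h_i$'s generate the unit ideal of $B$. Therefore $D_\lambda\to B$ factors through
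$D_\lambda[z_1,\dots,z_l]/(\sum h_iz_i-1)$. The spectrum of this algebra is smooth over the flat locus of
$D_\lambda$, so it is flat over $A$.
\end{proof}

\subsection{Complete algebras}

\begin{theor}\label{completeth}
Let $A\to B$ be a flat local homomorphism of noetherian local rings with a separable extension of residue fields. If
$A$ is quasi-excellent and $B$ is complete, then $B$ is ind-flat over $A$.
\end{theor}
\begin{proof}
Let $l$ be the residue field of $B$. By \cite[0.19.7.1 and 0.19.7.2]{EGA}, there is a complete noetherian local
$A$-algebra $S_0$ with closed fiber $l$ which is formally smooth over $A$. Formal smoothness allows us to lift
$S_0\to l$ to an $A$-homomorphism $S_0\to B$. Sending variables to generators of the maximal ideal of $B$, we extend
it to a surjection $S=S_0[[x_1,\dots,x_q]]\to B$. Andr\'e's theorem \cite{And} states that a formally smooth local
homomorphism of noetherian local rings with a quasi-excellent source is regular. So $A\to S$ is regular, and
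proposition \ref{quotprop} applies.
\end{proof}

\begin{rem}
The theorem holds also when $B$ is henselian and quasi-excellent. Indeed, let $C\to B$ be given with $C$ of finite
type, and factor $C\to\hatB$ through a flat $D$ of finite type. The $B$-algebra $D\otimes_CB$ has a $\hatB$-point,
hence a $B$-point by Artin-Popescu approximation. We do not know whether the henselian assumption can be dropped.
\end{rem}

\section{Torsion classes on complete local rings}\label{classch}

Throughout \S\ref{classch}, $B$ is a complete noetherian local $\bfQ$-algebra with maximal ideal $\gtm$. We fix a
coefficient field $k$ and a presentation $B=S/I$, where $S=k[[x_1,\dots,x_q]]$. A prime of $B$ and its preimage in
$S$ are denoted by the same letter.

\subsection{Two Hochschild homologies}\label{hhsec}
For an associative $\bfQ$-algebra $R$, let $\bfC(R)$ be its Hochschild complex over $\bfQ$, with terms
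$\bfC_n(R)=R^{\otimes_\bfQ(n+1)}$, and let $\HH_n(R)$ be its homology, see \cite[\S1.1]{Lod}. These functors commute
with filtered colimits. The center of $R$ acts on $\bfC(R)$ through the first tensor factor.

Let $\bfC(B_c/k)$ be the Hochschild complex of $B_c=B/\gtm^c$ over $k$. We set $\hatbfC(B)=\varprojlim_c\bfC(B_c/k)$
and denote the homology of this complex by $\hatHH_n(B)$. All terms of $\bfC(B_c/k)$ have finite dimension over $k$,
so the Mittag-Leffler condition holds and
\begin{equation}\label{limeq}
\hatHH_n(B)=\varprojlim_c\HH_n(B_c/k).
\end{equation}
There is a natural $B$-linear map $\gamma:\HH_n(B)\to\hatHH_n(B)$.

To compute $\gamma$, choose a resolution $P=S[Y]\to B$ by a free graded-commutative differential $S$-algebra, with
all variables in positive degrees and finitely many in each degree. Set $L=B\otimes_P\Omega_{P/\bfQ}$. Thus
$L_0=B\otimes_S\Omega_{S/\bfQ}$, and for $i>0$ the module $L_i$ is free on the differentials of the variables of
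degree $i$. The quotient $L/L_0$ is the cotangent complex of $B$ over $S$, see \cite[\S9]{Qui}. In particular,
$H_1(L/L_0)=I/I^2$, and the boundary map $I/I^2\to L_0$ is $f\mapsto df$ (up to a sign, which we ignore).

The module $\Omega_{S/\bfQ}$ is flat because $S$ is ind-smooth over $\bfQ$. Partial derivatives define a surjection
from it onto the free module $\hatOmega_S=\bigoplus Sdx_i$. Let $\hatL$ be the complex obtained from $L$ by
replacing $L_0$ with $B\otimes_S\hatOmega_S$. Its terms are finite free modules, and we have a degreewise split
exact sequence $0\to F\to L\to\hatL\to0$ with a flat module $F$ placed in degree zero. Consequently, the kernel of
the surjection $\wedge^pL\to\wedge^p\hatL$ has a finite filtration with quotients
\begin{equation}\label{filteq}
\wedge^aF\otimes_B\wedge^{p-a}\hatL,\qquad 1\le a\le p.
\end{equation}

\begin{prop}\label{hkrprop}
There are isomorphisms of $B$-modules
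$$\HH_n(B)\simeq\bigoplus_{p=0}^nH_{n-p}(\wedge^pL),\qquad
\hatHH_n(B)\simeq\bigoplus_{p=0}^nH_{n-p}(\wedge^p\hatL)$$
under which $\gamma$ is induced by $L\to\hatL$. In particular, $\hatHH_n(B)$ is a finite $B$-module.
\end{prop}

This is the usual Hodge decomposition together with its completed version. A proof is given in the appendix.

\begin{lem}\label{twotermlem}
Let $\gtq$ be a prime of $B$ and $R=B_\gtq$.

(i) Assume that $I_\gtq$ is generated by a regular sequence $f_1,\dots,f_r$. Then $L_\gtq$ and $\hatL_\gtq$ are
compatibly quasi-isomorphic to the two-term complexes $R^r\to(L_0)_\gtq$ and $R^r\to(\hatL_0)_\gtq$, in which the
basis vector $e_i$ goes to $df_i$.

(ii) If $R$ is regular, then the complexes $\wedge^pL_\gtq$ and $\wedge^p\hatL_\gtq$ have homology only in degree
zero.
\end{lem}
\begin{proof}
In the situation of (i), the only homology of $(L/L_0)_\gtq$ is the free module $(I/I^2)_\gtq$. So it suffices to
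lift the classes of the $f_i$'s to elements $e_i\in(L_1)_\gtq$.

If $R$ is regular, then (i) applies, and the $f_i$'s are part of a regular system of parameters of $S_\gtq$. By the
Jacobian criterion for power series rings of characteristic zero, \cite[\S30]{Mat}, the matrix $(\partial
f_i/\partial x_j)$ has rank $r$ over $k(\gtq)$. Hence $\hatL_\gtq$ is quasi-isomorphic to a free module in degree
zero, and so are its exterior powers. The assertion about $\wedge^pL_\gtq$ follows from (\ref{filteq}).
\end{proof}

\subsection{Complete intersections}

\begin{prop}\label{ciprop}
Assume that $R=B_\gtp$ is a complete intersection of dimension $h>0$ and that the singular locus of $\Spec(R)$
consists of the closed point. Then there is an element of $H_0(\wedge^hL_\gtp)$ which is killed by a power of $\gtp$
and has non-zero image in $H_0(\wedge^h\hatL_\gtp)$.
\end{prop}
\begin{proof}
Generate $I_\gtp$ by a regular sequence $f_1,\dots,f_r$. Since $R$ is not regular, these elements are linearly
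dependent modulo $\gtp^2S_\gtp$, and we can assume that $f_1\in\gtp^2S_\gtp$. Then $df_1\in\gtp(L_0)_\gtp$. Let $M$
and $\hatM$ be the $h$-th exterior powers of the two-term complexes from lemma \ref{twotermlem}(i). They are
complexes of flat $R$-modules in degrees $0,\dots,h$, and the map $M\to\hatM$ is the identity of $\Sym^h(R^r)$ in
degree $h$. The boundary of $e_1^h$ is a multiple of $df_1\otimes e_1^{h-1}$, so it lies in $\gtp M_{h-1}$.

Let $E=H^h_\gtp(R)$ be the local cohomology module, and choose a non-zero $s\in E$ with $\gtp s=0$. Then
$e_1^h\otimes s$ is a cycle in $M\otimes_RE$. Its image in $\hatM\otimes_RE$ is non-zero, and it is not a boundary
because $\hatM_{h+1}=0$. The ring $R$ is Cohen-Macaulay, hence $R\Gamma_\gtp(M)=(M\otimes_RE)[-h]$, and similarly
for $\hatM$. We have therefore found a class $\xi\in H_0(R\Gamma_\gtp(M))$ whose image in $H_0(R\Gamma_\gtp(\hatM))$
is non-zero.

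Let $U$ be the punctured spectrum of $R$, and consider the exact sequence
$$H_1(R\Gamma(U,\hatM))\to H_0(R\Gamma_\gtp(\hatM))\to H_0(\hatM).$$
By lemma \ref{twotermlem}(ii), the restriction of $\hatM$ to $U$ is quasi-isomorphic to a sheaf in degree zero. The
first term is the cohomology of this sheaf in degree $-1$, so it vanishes. Thus the image of $\xi$ in $H_0(M)$ has
non-zero image in $H_0(\hatM)$. It is killed by a power of $\gtp$ because $\xi$ is.
\end{proof}

\subsection{The general case}
For a complete intersection, $\wedge^p\hatL$ has no homology above degree $p$. We need the converse. It is a variant
of the characterizations of complete intersections by the Hodge decomposition studied in \cite{LR} and \cite{Vig}.
We deduce it from the following theorem of Avramov and Halperin \cite{AH}: if $T$ is a regular local $\bfQ$-algebra
and the cotangent complex of a quotient $T/J$ over $T$ has finite flat dimension, then $J$ is generated by a regular
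sequence.

\begin{lem}\label{jumplem}
If $R=B_\gtp$ is not a complete intersection, then $H_j(\wedge^p\hatL_\gtp)\neq0$ for some $j>p$.
\end{lem}
\begin{proof}
Assume that all these modules vanish. In this proof all complexes are localized at $\gtp$. Set
$N=(\hatL/\hatL_0)[-1]$, so that $N[1]$ is the cotangent complex of $R$ over $S_\gtp$. It is quasi-isomorphic to the
cone of $\hatL_0\to\hatL$. The $p$-th exterior power of this cone has a finite filtration with quotients
$$\wedge^{p-a}\hatL\otimes_R\Sym^a(\hatL_0)[a],\qquad 0\le a\le p,$$
and by our assumption they have no homology above degree $p$. Since $\wedge^p(N[1])=\Sym^p(N)[p]$, we obtain that
the algebra $\Sym(N)$ has homology only in degree zero.

Let $t_1,\dots,t_r$ be a basis of $N_0$ and set $N'=N/N_0$. The terms of $\Sym(N)$ are free over $R[t_1,\dots,t_r]$.
Therefore $\Sym(N')=\Sym(N)/(t_1,\dots,t_r)$ is quasi-isomorphic to the Koszul complex of $t_1,\dots,t_r$ on the
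module $H_0(\Sym(N))$, and it has no homology above degree $r$. Its direct summand $\Sym^p(N')$ is concentrated in
degrees $\ge p$, hence it is acyclic for $p>r$. Being a bounded below complex of free modules, it remains acyclic
after tensoring with $k(\gtp)$.

Thus the graded vector space $V=H_*(N'\otimes_Rk(\gtp))$ satisfies $\Sym^p(V)=0$ for $p>r$, and this forces $V$ to
be finite dimensional. So $N\otimes_Rk(\gtp)$ has bounded homology. As $N$ consists of finite free modules, it has
finite flat dimension, and $R$ is a complete intersection by the theorem of Avramov and Halperin.
\end{proof}

\begin{theor}\label{classth}
Assume that $B_\gtp$ is reduced and that the singular locus of $\Spec(B_\gtp)$ consists of the closed point. Let
$\gtq\subset\gtp$ be a minimal prime. Then there exist $n$ and $\omega\in\HH_n(B)$ such that $\omega$ vanishes at
$\gtq$, but $\gamma(\omega)$ does not vanish at $\gtp$.
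\end{theor}
\begin{proof}
The ring $B_\gtq$ is a field, so $\gtq\neq\gtp$. By proposition \ref{hkrprop}, it is enough to find an element of
some $H_j(\wedge^pL_\gtp)$ which vanishes at $\gtq$ and has non-zero image in $H_j(\wedge^p\hatL_\gtp)$, since one
can then clear its denominator. If $B_\gtp$ is a complete intersection, such an element is given by proposition
\ref{ciprop}.

Otherwise, use lemma \ref{jumplem} to choose $j>p$ with $H_j(\wedge^p\hatL_\gtp)\neq0$ and with the smallest
possible $p$. Let $K$ be the kernel of $\wedge^pL_\gtp\to\wedge^p\hatL_\gtp$. Since $F$ is flat and $p$ is minimal,
the localized quotients (\ref{filteq}) have no homology above degree $p-1$. As $j-1\ge p$, we get $H_{j-1}(K)=0$.
Hence the map $H_j(\wedge^pL_\gtp)\to H_j(\wedge^p\hatL_\gtp)$ is onto. Any element of its source vanishes at $\gtq$
by lemma \ref{twotermlem}(ii), because $j>0$. So any preimage of a non-zero element will do.
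\end{proof}

\section{Traces and main results}\label{tracech}

In \S\S\ref{matrixsec}--\ref{tracesec}, $A$ is a noetherian local $\bfQ$-algebra which has flat approximation. We
denote its maximal ideal by $\gtm$, its henselization by $A^h$ and its completion by $B$, so that $A\subset
A^h\subset B$.

\subsection{Approximation by matrices}\label{matrixsec}

\begin{lem}\label{quotlem}
For any proper ideal $J\subset A$, the ring $A/J$ has flat approximation.
\end{lem}
\begin{proof}
Let $J=(a_1,\dots,a_l)$, and let $g_i\in A[z]$ be polynomials with a common zero in $B/JB$. The system
$g_i(z)=\sum_ja_jv_{ij}$ in the unknowns $z$ and $v$ is solvable in $B$, and hence in a faithfully flat $A$-algebra
$D$ of finite type. Then the $g_i$'s have a common zero in $D/JD$.
\end{proof}

\begin{lem}\label{matrixlem}
Let $C\subset B$ be a finitely generated $\bfQ$-subalgebra and $c\ge1$. Then there exist an $A^h$-algebra $E$, free
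of finite rank $e>0$, and a ring homomorphism $\phi:C\to E$ with the following property. If $\rho:E\to M_e(A^h)$ is
the regular representation in some basis, then
\begin{equation}\label{congeq}
\rho\phi(a)\equiv a\cdot{\rm Id}\pmod{\gtm^cM_e(B)}\qquad\mbox{for all }a\in C.
\end{equation}
\end{lem}
\begin{proof}
Let $z_1,\dots,z_l$ generate $C$, let $t_1,\dots,t_s$ generate $\gtm^c$, and choose $a_i\in A$ with
$z_i-a_i\in\gtm^cB$. The $A$-algebra
$$C'=(A\otimes_\bfQ C)[u_{ij}]\big/\big(1\otimes z_i-a_i\otimes1-\textstyle\sum_jt_ju_{ij}\big)$$
maps to $B$, and therefore it maps to a faithfully flat $A$-algebra $D$ of finite type. By \cite[17.16.2]{EGA}, we
can take $D$ to be quasi-finite over $A$. By \cite[18.5.11]{EGA}, the localization $E$ of $D\otimes_AA^h$ at a point
of the closed fiber is finite over $A^h$. It is flat, hence free. Let $\phi$ be the composition $C\to C'\to E$. Then
$\phi(z_i)-a_i\in\gtm^cE$, so (\ref{congeq}) holds for the generators $z_i$. It holds on $C$ because both sides are
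ring homomorphisms.
\end{proof}

\subsection{Traces of torsion classes}\label{tracesec}
We begin with the ordinary trace. To the best of our knowledge, the following obstruction goes back to \cite{Gab},
and we claim no novelty for it.

\begin{lem}\label{redlem}
If $A$ is a domain, then $B$ is reduced.
\end{lem}
\begin{proof}
Let $g\in B$ be nilpotent, and apply lemma \ref{matrixlem} to $C=\bfQ[g]$. The matrix $\rho\phi(g)$ is nilpotent and
$A^h$ is reduced, so its trace is zero. By (\ref{congeq}), $eg\in\gtm^cB$. Since $e$ is invertible and $c$ is
arbitrary, $g=0$.
\end{proof}

For a commutative $\bfQ$-algebra $R$, the {\it generalized trace} $\tr:\bfC(M_e(R))\to\bfC(R)$ is given by
$$\tr(\alpha^0\otimes\dots\otimes\alpha^n)=
\sum_{i_0,\dots,i_n}\alpha^0_{i_0i_1}\otimes\alpha^1_{i_1i_2}\otimes\dots\otimes\alpha^n_{i_ni_0}.$$
It is a map of complexes by \cite[\S1.2]{Lod}. The formula shows that it is $R$-linear and functorial in $R$, and
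that it takes the tensor $a_0{\rm Id}\otimes\dots\otimes a_n{\rm Id}$ to $e\cdot a_0\otimes\dots\otimes a_n$.

We choose a coefficient field $k$ of $B$ and use the notation of \S\ref{hhsec}.

\begin{prop}\label{traceprop}
Assume that $A$ is a domain, and let $\gtq\subseteq\gtp$ be primes of $B$ with $\gtp\cap A=0$. If
$\omega\in\HH_n(B)$ vanishes at $\gtq$, then $\gamma(\omega)$ vanishes at $\gtp$.
\end{prop}
\begin{proof}
We can assume that $\gtq\neq\gtp$. Choose $\delta\in B\setminus\gtq$ with $\delta\omega=0$. Hochschild homology
commutes with filtered colimits, so there are a finitely generated $\bfQ$-subalgebra $C\subset B$ containing
$\delta$ and a preimage $\omega_0\in\HH_n(C)$ of $\omega$ with $\delta\omega_0=0$. The local domain $B/\gtq$ is not
a field, hence it is dominated by a discrete valuation ring $V$. Let $v$ be the normalized valuation of $V$; then
$v(\delta)$ is finite. For each $c>v(\delta)$ take $E$, $e$, $\phi$ and $\rho$ as in lemma \ref{matrixlem}, and let
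$\omega_c\in\HH_n(B)$ be the image of $\frac1e\omega_0$ under the composition
$$\HH_n(C)\xrightarrow{\phi}\HH_n(E)\xrightarrow{\rho}\HH_n(M_e(A^h))\xrightarrow{\tr}\HH_n(A^h)\to\HH_n(B).$$

Step 1. {\sl The element $w=\det\rho\phi(\delta)\in A^h$ kills $\omega_c$.} By the Cayley-Hamilton theorem, $w$ is
divisible by $\phi(\delta)$ in $E$. So $w$ kills the image of $\omega_0$ in $\HH_n(E)$, and the three remaining maps
are $A^h$-linear.

Step 2. {\sl The element $w$ is not in $\gtp$.} By (\ref{congeq}) and the choice of $c$, the image of
$\rho\phi(\delta)$ in $M_e(V)$ is $\delta({\rm Id}+\alpha)$, where the entries of $\alpha$ have positive valuation.
Its determinant is non-zero, so $w\notin\gtq$. The primes $\gtq\cap A^h\subseteq\gtp\cap A^h$ both lie over the
generic point of $A$. They coincide because the fibers of $A\to A^h$ are zero-dimensional. Thus $w\notin\gtp$.

Step 3. {\sl The classes $\gamma(\omega_c)$ converge $\gtm$-adically to $\gamma(\omega)$.} Set $H=\hatHH_n(B)$ and
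let $H^c$ be the kernel of $H\to\HH_n(B_c/k)$. Modulo $\gtm^c$, the homomorphism $\rho\phi$ is $a\mapsto a\cdot{\rm
Id}$. Therefore $\omega_c$ and $\omega$ have the same image in $\HH_n(B_c/k)$, that is,
$\gamma(\omega)-\gamma(\omega_c)\in H^c$. The submodules $H^c$ decrease, and their intersection is zero by
(\ref{limeq}). By proposition \ref{hkrprop}, $H$ is a finite module over the complete local ring $B$. So Chevalley's
lemma shows that for any $l$ we have $H^c\subset\gtm^lH$ for all large $c$.

By Steps 1 and 2, each $\gamma(\omega_c)$ lies in the kernel of $H\to H_\gtp$. This kernel is $\gtm$-adically closed,
as is any submodule of $H$. Hence it contains $\gamma(\omega)$ by Step 3.
\end{proof}

\begin{rem}
We have no control over the rank $e$ or over the order of vanishing of $w$ as $c$ grows. This is why it matters that
the relation $\delta\omega=0$ holds in $\HH_n(B)$, where it can be preserved exactly by $\phi$, and not only in the
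completed homology.
\end{rem}

\subsection{Main results}

\begin{theor}\label{localth}
A noetherian local $\bfQ$-algebra $A$ with flat approximation is quasi-excellent.
\end{theor}
\begin{proof}
We have to show that the fiber of $A\to\hatA$ over any prime $J$ is regular. By lemma \ref{quotlem}, we can replace
$A$ with $A/J$. So assume that $A$ is a domain and that $B=\hatA$ is singular at some prime over the generic point.
Let $\gtp$ be minimal among such primes. Then the closed point is the only singular point of $\Spec(B_\gtp)$, and
$B$ is reduced by lemma \ref{redlem}. Theorem \ref{classth} provides a class $\omega$ which vanishes at a prime
$\gtq\subset\gtp$, while $\gamma(\omega)$ does not vanish at $\gtp$. This contradicts proposition \ref{traceprop}.
\end{proof}

Together with Popescu's theorem, this gives the following strengthening of the characteristic zero case of
\cite{Rot2}.

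\begin{cor}
For a noetherian local $\bfQ$-algebra $A$, the following are equivalent: $A$ is quasi-excellent; $\hatA$ is
ind-smooth over $A$; $\hatA$ is ind-flat over $A$; $A$ has flat approximation.
\end{cor}

\begin{defin}\label{artindef}
We say that {\it Artin's criterion holds over} a noetherian scheme $X$ if every functor $\calF$ on $X$-schemes with
the following properties is an algebraic space:

(a) $\calF$ is an \'etale sheaf, and its diagonal is representable by algebraic spaces;

(b) $\calF$ is limit preserving;

(c) $\calF$ satisfies the Rim-Schlessinger condition and has finite dimensional tangent spaces;

(d) formal objects of $\calF$ over complete noetherian local rings are effective;

(e) $\calF$ satisfies openness of versality.

\noindent The conditions, as well as the set-theoretic conventions, are those of \cite[Tag 07Y1]{St}.
\end{defin}

\begin{proof}[Proof of theorem \ref{mainth}]
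The implication (i)$\Rightarrow$(ii) follows from theorem \ref{completeth}, and (i)$\Rightarrow$(iv) is \cite[Tag
07Y1]{St}.

(ii)$\Rightarrow$(iii). Let $X'\to Y$ be an $X$-morphism, where $X'$ is noetherian and faithfully flat over $X$.
Given $x\in X$, choose a point of $X'$ over it and let $B$ be the completed local ring at that point. By (ii), the
morphism $\Spec(B)\to Y$ factors through a flat $\calO_{X,x}$-scheme of finite type, whose closed fiber is
necessarily non-empty. Spreading it out and passing to the flat locus, we get a flat $X$-scheme $Z_x$ of finite type
which maps to $Y$ and whose image contains $x$. These images are open, so the disjoint union of finitely many
$Z_x$'s is the required cover.

It remains to show that each of (iii) and (iv) implies (i). Quasi-excellence is preserved by localization. So, by
theorem \ref{localth}, it suffices to prove that $A=\calO_{X,x}$ has flat approximation for any closed point $x\in
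X$. Let $C$ be an $A$-algebra of finite type with an $A$-homomorphism to $\hatA$. Extend $\Spec(C)$ to an $X$-scheme
$Y_0$ of finite type and set $Y=Y_0\sqcup(X\setminus\{x\})$. It is enough to find a faithfully flat $X$-scheme $Z$
of finite type with an $X$-morphism to $Y$. Indeed, any point of $Z$ over $x$ then goes to $Y_0$, and a small affine
neighborhood of this point in $Z\times_X\Spec(A)$ is faithfully flat over $A$ and maps to $\Spec(C)$.

If (iii) holds, then $Z$ exists because $Y$ has a section over $X'=\Spec(\hatA)\sqcup(X\setminus\{x\})$.

Assume that (iv) holds. We use the sheaf proposed in \cite{dJ}. For an $X$-scheme $T$, let $\calF(T)$ be a point if
$Y\times_XT\to T$ has sections locally in the fppf topology, and let it be empty otherwise. This is an fppf subsheaf
of $X$, so its diagonal is an isomorphism and (a) holds. Condition (b) holds by the standard limit theorems for
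faithfully flat morphisms of finite presentation, \cite[8.8.2, 8.10.5 and 11.2.6]{EGA}. Next, let $T$ be the
spectrum of a complete noetherian local ring, for example, of an artinian one. Any morphism $T\to X$ factors either
through $\Spec(\hatA)$ or through $X\setminus\{x\}$, so it lifts to $Y$. Hence $\calF$ and $X$ agree on all such
$T$, which gives (c) and (d). Versality is a lifting property for artinian local rings. So a morphism $U\to\calF$ is
versal at a point if and only if $U\to X$ is versal, i.e. smooth, at that point. This gives (e).

Thus $\calF$ is an algebraic space. Let $U\to\calF$ be an \'etale cover by a scheme. The morphism $U\to X$ is locally
of finite presentation by (b). Since $\calF$ and $X$ agree on artinian local rings, this morphism is surjective, and
it is smooth by \cite[17.14.2]{EGA}. As $\calF(U)$ is non-empty and $\calF$ is an fppf subsheaf of $X$, the set
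$\calF(X)$ is non-empty too. This means that $Z$ exists, and the theorem is proved.
\end{proof}

\begin{rem}
The theorem fails in positive characteristic. A flat algebra over a discrete valuation ring is the union of its
finitely generated subalgebras, and they are all flat. So (ii) and (iii) hold for the spectrum of any discrete
valuation ring, including the non-excellent ones.
\end{rem}

\appendix

\section{The Hodge decomposition}

Here we prove proposition \ref{hkrprop}, keeping the notation of \S\ref{hhsec}. The argument is the one of \cite{BV},
see also \cite[\S5.4]{Lod}. We run it for the ordinary and the completed complexes at once in order to identify
$\gamma$. Completed Hochschild homology and its use in constructing traces are treated systematically in \cite{Hub}.

Let $\bfC(P)$ be the Hochschild complex of the differential algebra $P$. It is a first quadrant double complex whose
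$n$-th column is $S^{\otimes(n+1)}\otimes_\bfQ\bfQ[Y]^{\otimes(n+1)}$. Define $\hatbfC(P)$ by replacing
$S^{\otimes(n+1)}$ with the completed tensor power of $S$ over $k$, which is a power series ring. Let $\hatOmega_P$
be the quotient of $\Omega_P=\Omega_{P/\bfQ}$ obtained by replacing $\Omega_{S/\bfQ}$ with $\hatOmega_S$. We have a
commutative diagram of $S$-linear maps of complexes
$$
\begin{array}{ccccccc}
\bfC(B)&\longleftarrow&\bfC(P)&\stackrel{\pi}{\longrightarrow}&\Sym_P(\Omega_P[1])&\longrightarrow&\Sym_B(L[1])\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\hatbfC(B)&\longleftarrow&\hatbfC(P)&\stackrel{\widehat\pi}{\longrightarrow}&\Sym_P(\hatOmega_P[1])&
\longrightarrow&\Sym_B(\hatL[1]),
\end{array}
$$
where $\pi(a_0\otimes\dots\otimes a_n)=\pm\frac1{n!}a_0\,da_1\cdots da_n$ with the Koszul sign, and $\widehat\pi$ is
given by the same formula and continuity. Since $\Sym^p(L[1])=(\wedge^pL)[p]$, it suffices to check that all
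horizontal arrows are quasi-isomorphisms.

The left arrows are quasi-isomorphisms on each column. For the upper one this is the K\"unneth formula over $\bfQ$.
For the lower one, note that $P\to B$ is a quasi-isomorphism of complexes of linearly compact $k$-vector spaces. The
category of such spaces is opposite to that of vector spaces, so $P\to B$ is a homotopy equivalence in it. Hence so
are its completed tensor powers.

For the right arrows, filter the sources by the total degree of the monomials in the differentials $dy$, $y\in Y$.
The quotients are sums of shifts of complexes $P\otimes_SW$ with flat $S$-modules $W$, and each map $P\otimes_SW\to
B\otimes_SW$ is a quasi-isomorphism.

The middle arrows are maps of double complexes, where the Hochschild differential corresponds to zero on the targets.
So we can check them after forgetting the differential of $P$, and then $P=S\otimes_\bfQ\bfQ[Y]$. Both maps are
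multiplicative for the shuffle product, and the Eilenberg-Zilber theorem reduces the claim to the two factors. For
$\bfQ[Y]$ it is the graded Hochschild-Kostant-Rosenberg theorem, \cite[\S5.4]{Lod}. For $\bfC(S)$ it follows from the
usual form of that theorem, \cite[3.4.4]{Lod}, because $S$ is ind-smooth over $\bfQ$.

Finally, consider $\hatbfC(S)$. The completed bar complex is a flat resolution of $S$ over
$S'=S\widehat\otimes_kS=k[[x,x']]$, so $H_n(\hatbfC(S))=\Tor_n^{S'}(S,S)$. The Koszul complex of the elements
$x_i-x'_i$ shows that this is a free $S$-module of rank $\binom qn$. The map $\widehat\pi$ sends it onto
$\wedge^n\hatOmega_S$, since the cycle $\sum_\sigma{\rm sgn}(\sigma)\,1\otimes x_{i_{\sigma(1)}}\otimes\dots\otimes
x_{i_{\sigma(n)}}$ goes to $dx_{i_1}\wedge\dots\wedge dx_{i_n}$. A surjection between free modules of the same finite
rank is an isomorphism, and this completes the proof.

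\end{document}
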